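\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\I}{\mathbb I}
\newcommand{\bS}{\mathbb S}
\newcommand{\sm}{\wedge}
\newcommand{\esm}{\mathbin{\overline{\wedge}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cocommutativity of coalgebras in point-set categories of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short inductive proof of the theorem of P\'eroux and Shipley that coalgebras over the sphere in symmetric or orthogonal spectra are cocommutative, and an elementary proof for EKMM $\bS$-modules. The other two cases of their statement, $\Gamma$-spaces and $\W$-spaces, are false, and we give a counterexample.
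\end{abstract}

\maketitle

\section{Introduction}

A comultiplication on a based set sends each element $c$ to a single product $x\sm y$. If there is a counit, then $x\sm y$ has to be $c\sm c$. P\'eroux and Shipley \cite[Theorem 1.1]{PS} state a stable analogue: coalgebras over the sphere spectrum $\bS$ are cocommutative in symmetric spectra \cite{SS}, in orthogonal spectra, $\Gamma$-spaces and $\W$-spaces \cite{MMSS}, and in EKMM-spectra, that is, the $\bS$-modules of \cite{EKMM}. That statement cannot be proved in full, because two of its five cases are false. We settle all five.

\begin{thm}\label{thm: main}
Every $\bS$-coalgebra in symmetric spectra, orthogonal spectra or {\upshape EKMM}-spectra is cocommutative. In $\Gamma$-spaces and in $\W$-spaces there are $\bS$-coalgebras that are not cocommutative.
\end{thm}

For symmetric and orthogonal spectra, the proof is one induction on the level. As in \cite{PS}, it works over every commutative $\bS$-algebra $R$ with $R_0\cong S^0$; see Theorem \ref{thm: diagram}. The proof in \cite{PS} uses a monoidal adjunction to make $R\sm C_0\to C$ a map of coalgebras, and studies which points of $C\sm_R C$ are identified in order to show that this map is onto. We need neither step. We only use that each point of $C\sm_RC$ has a representative.

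The EKMM case is deduced in \cite{PS} from a theorem with the hypothesis $R_0\cong S^0$. The EKMM sphere does not satisfy this hypothesis; see Remark \ref{rem: vacuous}. A different argument is therefore required. Ours is longer than the one it replaces, but it too requires no computation of a smash product. None of our cocommutativity proofs uses coassociativity.

The idea of comparing the two counit identities on a single element comes from \cite{PS}, and the base of our induction is their Lemma 2.4. According to \cite[Remark 3.9]{PS}, the observation that a coalgebra in symmetric spectra is generated in level zero goes back to work of Hess and Shipley. The introduction of \cite{PS} points out that duals of non-commutative algebras give non-cocommutative coalgebras in the $\infty$-category of spectra. Our counterexample is a strict model of such a dual, obtained from Day's formula for the product of representable functors \cite{Day}.

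Section \ref{sec: definitions} fixes terminology and contains the algebraic identity behind the EKMM case. Section \ref{sec: diagram} treats the four categories of diagram spectra, and Section \ref{sec: ekmm} treats EKMM-spectra. Theorem \ref{thm: main} is the combination of Theorem \ref{thm: diagram}, Example \ref{ex: counter} and Theorem \ref{thm: ekmm}. References to \cite{PS} follow its arXiv version.

\section{Definition and Preliminaries}\label{sec: definitions}

Spaces are compactly generated and weak Hausdorff, and subspaces are formed in that category. Let $(\C,\otimes,\I)$ be a symmetric monoidal category with twist isomorphism $\tau$.

\begin{defi}
A \emph{comonoid} in $\C$ is an object $C$ with a coassociative map $\Delta:C\to C\otimes C$ and a map $\eps:C\to\I$ such that, up to the unit isomorphisms:
\[
(\eps\otimes\id)\Delta=\id_C=(\id\otimes\eps)\Delta.
\]
It is \emph{cocommutative} if $\tau\Delta=\Delta$. For a commutative monoid $R$ in a category of spectra, an \emph{$R$-coalgebra} is a comonoid in $R$-modules under $\sm_R$.
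\end{defi}

The rest of this section is used only in Section \ref{sec: ekmm}. Let $F:\C\to(\Set,\times,*)$ be a lax symmetric monoidal functor. We write $x\otimes y\in F(X\otimes Y)$ for the product of $x\in F(X)$ and $y\in F(Y)$, and we write $\varphi$ for $F(\varphi)$. The axioms for $F$ imply that $F(\I)$ is a commutative monoid, that it acts naturally on every $F(X)$, and that for $s\in F(\I)$:
\[
(sx)\otimes y=s(x\otimes y)=x\otimes(sy),\qquad \tau(x\otimes y)=y\otimes x.
\]

\begin{lem}\label{lem: square}
Let $(C,\Delta,\eps)$ be a comonoid in $\C$ and let $c,x,y,a,b\in F(C)$. Suppose that $\Delta c$ equals $x\otimes y$ or $y\otimes x$, that $\Delta x=a\otimes b$, and that $\eps(x)$ divides $\eps(y)$ in $F(\I)$. Then $\tau\Delta c=\Delta c$.
\end{lem}

\begin{proof}
The counit identities give $x=\eps(b)a=\eps(a)b$. Hence $\eps(x)=\eps(a)\eps(b)$, and:
\[
x\otimes x=\eps(b)a\otimes\eps(a)b=\eps(x)\,\Delta x.
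\]
They also give $c=\eps(y)x$. If $\eps(y)=s\,\eps(x)$, then $\Delta c=s\,\eps(x)\,\Delta x=s(x\otimes x)$, which is fixed by $\tau$.
\end{proof}

\section{Coalgebras in Diagram Spectra}\label{sec: diagram}

Put $G_n=\Sigma_n$ for symmetric spectra and $G_n=O(n)$ for orthogonal spectra. Let $X$ and $Y$ be modules over a commutative $\bS$-algebra $R$. By construction (see \cite{SS,MMSS}), the space $(X\sm_RY)_n$ is a quotient of:
\[
\bigvee_{p+q=n}(G_n)_+\sm_{G_p\times G_q}X_p\sm Y_q.
\]
So each of its points has the form $g(x\sm y)$, with $g\in G_n$, $x\in X_p$, $y\in Y_q$ and $p+q=n$.

\begin{thm}\label{thm: diagram}
Let $R$ be a commutative $\bS$-algebra in symmetric or orthogonal spectra with $R_0\cong S^0$, for example $R=\bS$. Then every $R$-coalgebra $(C,\Delta,\eps)$ is cocommutative.
\end{thm}

\begin{proof}
The points at which $\Delta$ and $\tau\Delta$ agree form an $R$-submodule $E$ of $C$. We show $E_n=C_n$ by induction on $n$. Given $c\in C_n$, write $\Delta c=g(x\sm y)$ with $x\in C_p$, $y\in C_q$ and $p+q=n$. The counit identities read:
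\begin{equation}\label{equ: counit}
c=g\big(\eps(x)\, y\big)=g\chi\big(\eps(y)\, x\big),
\end{equation}
where $\chi\in G_n$ exchanges the two blocks of coordinates. Suppose $n=0$, so that $g=\chi=1$. As $R_0=\{*,1\}$, either $c=*$, or $\eps(x)=\eps(y)=1$ and $x=y=c$. In both cases $c\in E$. Suppose $n>0$. Then $p<n$ or $q<n$, so $x$ or $y$ lies in $E$ by induction, and \eqref{equ: counit} gives $c\in E$.
\end{proof}

For symmetric spectra of simplicial sets, the same proof applies in each simplicial degree. We now turn to the two categories in which the statement fails.

\begin{ex}\label{ex: counter}
Let $\D$ be the category of finite based sets, or the category $\W$ of based spaces homeomorphic to finite CW complexes. The continuous based functors from $\D$ to based spaces are the $\Gamma$-spaces or the $\W$-spaces, respectively. Their smash product is Day convolution. Write $h_A=\D(A,-)$. The unit is $\bS=h_{S^0}$, and $(\varphi,\psi)\mapsto\varphi\sm\psi$ induces isomorphisms:
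\[
h_A\sm h_B\cong h_{A\sm B},
\]
which make $A\mapsto h_A$ a strong symmetric monoidal functor on $\D^{\mathsf{op}}$ (see \cite{Day} and \cite[Lemma 1.8]{MMSS}). This functor takes monoids in $(\D,\sm,S^0)$ to $\bS$-coalgebras.

Let $G$ be a finite non-abelian group, with multiplication $\mu:G_+\sm G_+\to G_+$. The coalgebra $C=h_{G_+}$ has $C(K)=K^G$ and $(C\sm C)(K)\cong K^{G\times G}$, with:
\[
\eps(\varphi)=\varphi(e),\qquad (\Delta\varphi)(a,b)=\varphi(ab),\qquad (\tau\Delta\varphi)(a,b)=\varphi(ba).
\]
Take $K=G_+$ and $\varphi=\id$. Then $\Delta\varphi=\mu\neq\mu\tau=\tau\Delta\varphi$, so $C$ is not cocommutative.
\end{ex}

\begin{rem}
This example also contradicts Theorem 3.4 and Lemma 3.6 of \cite{PS}. The lemma asserts here that $K\sm C(S^0)\to C(K)$ is onto, but a function in the image takes at most one value other than the base point. The proof of that lemma assumes that the preimage under $\id\sm\eps$ of a point outside this image is represented in the summand $C(K)\sm C(S^0)$ of $(C\sm C)(K)$. The point $\mu=\Delta(\id)$ is not.
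\end{rem}

\begin{rem}
Theorem 3.4 of \cite{PS} becomes true if this surjectivity is added as a hypothesis. Let $\D$ be any symmetric monoidal indexing category as in \cite{MMSS}, with unit $0$. Let $R(0)\cong S^0$, and let $C$ be an $R$-coalgebra such that $R\sm C(0)\to C$ is levelwise onto. The smash square $R\sm C(0)\sm C(0)\to C\sm_RC$ of this map is then levelwise onto as well. So for $c\in C(0)$ we can write $\Delta c=x\sm y$ with $x,y\in C(0)$, and the case $n=0$ above gives $\tau\Delta c=\Delta c$. Since $C(0)$ generates $C$, the coalgebra is cocommutative.
\end{rem}

\section{Coalgebras in EKMM-Spectra}\label{sec: ekmm}

The EKMM smash product involves spectrification, so its points need not be products of points. We show that enough of them are, and then apply Lemma \ref{lem: square}. We begin by writing out the definitions of \cite{EKMM} in terms of points.

Let $U=\mathbb R^\infty$, and let $\cL(n)$ be the space of linear isometries $U^n\to U$, not necessarily surjective. The letters $V$ and $W$ denote finite dimensional subspaces of $U$, and $W-V$ is the orthogonal complement of $V\subseteq W$. A spectrum $X$ consists of based spaces $X(V)$ and compatible homeomorphisms $X(V)\cong\Omega^{W-V}X(W)$. A \emph{point} of $X$ is an element of $\coprod_VX(V)$. For $x\in X(V)$ and $t\in W-V$, let $t\cdot x\in X(W)$ be the value of the loop $x$ at $t$. Thus $s\cdot(t\cdot x)=(s+t)\cdot x$, and for any fixed $W\supseteq V$ the points $t\cdot x$ determine $x$.

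We use the following universal property, which restates the construction of the twisted half-smash product in \cite[Sections 3--5]{Cole}.
\begin{enumerate}[label=\textbf{(U)}]
\item\label{univ} A map of spectra $\cL(n)\ltimes(X_1\esm\cdots\esm X_n)\to Y$ is the same as a rule assigning to $f\in\cL(n)$ and $x_i\in X_i(V_i)$ a point $f[x_1,\dots,x_n]\in Y(f(\bigoplus V_i))$, subject to two conditions. First:
\begin{equation}\label{equ: structure}
f[t_1\cdot x_1,\dots,t_n\cdot x_n]=f(t_1,\dots,t_n)\cdot f[x_1,\dots,x_n].
\end{equation}
Second, for all $V_i$ and $W$, the formula $t\cdot f[x_1,\dots,x_n]$ defines a continuous based map:
\[
T\sm X_1(V_1)\sm\cdots\sm X_n(V_n)\longrightarrow Y(W).
\]
Here $T$ is the Thom space of the bundle of pairs $(f,t)$ with $f(\bigoplus V_i)\subseteq W$ and $t\in W-f(\bigoplus V_i)$.
\end{enumerate}

The remaining definitions are those of \cite[Sections I.4, I.5, I.8 and II.1]{EKMM}. An $\bS$-module $X$ has an action $\cL(1)\ltimes X\to X$. So the monoid $\cL(1)$ acts on the points of $X$ by $gx=g[x]$, and maps of $\bS$-modules commute with $x\mapsto gx$ and $x\mapsto t\cdot x$. The smash product $X\sm Y$ of two $\bS$-modules is the coequalizer $\cL(2)\ltimes_{\cL(1)^2}(X\esm Y)$, formed in spectra. Its points $f[x,y]$ satisfy:
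\begin{equation}\label{equ: relations}
g\big(f[x,y]\big)=(gf)[x,y],\qquad f[g_1x,g_2y]=\big(f(g_1\oplus g_2)\big)[x,y].
\end{equation}
The sphere has $\bS(V)=\mathsf{colim}_W\,\Omega^{W-V}S^W$, and its point $1\in S^0\subseteq\bS(0)$ is fixed by $\cL(1)$. The twist and the unit isomorphism $\lambda:\bS\sm X\to X$ are given by:
\begin{equation}\label{equ: twist unit}
\tau\big(f[x,y]\big)=(f\sigma)[y,x],\qquad \lambda\big(f[1,x]\big)=f(0,-)\,x,
\end{equation}
where $\sigma$ exchanges the summands of $U^2$. The associativity isomorphism identifies both triple products with $\cL(3)\ltimes_{\cL(1)^3}(X\esm Y\esm Z)$, where:
\begin{equation}\label{equ: assoc}
f\big[f'[x,y],z\big]=\big(f(f'\oplus\id)\big)[x,y,z],\qquad f\big[x,f'[y,z]\big]=\big(f(\id\oplus f')\big)[x,y,z].
\end{equation}
We regard $v\in V$ as the point $v\cdot1$ of $\bS(V)$, and call such points \emph{vectors}. The formulas above show that $\cL(1)$ acts on vectors in the usual way, and that for $v\in V$ and $v'\in V'$:
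\begin{equation}\label{equ: vectors}
\lambda\big(f[v,v']\big)=f(v,v')\in f(V\oplus V').
\end{equation}

\begin{thm}\label{thm: ekmm}
Every $\bS$-coalgebra $(C,\Delta,\eps)$ in {\upshape EKMM}-spectra is cocommutative.
\end{thm}

\begin{rem}\label{rem: vacuous}
Theorem 4.1 of \cite{PS} concerns commutative $\bS$-algebras with $R(0)\cong S^0$. It does not cover the sphere, for which $\bS(0)=QS^0$. In fact it holds vacuously, since $R(0)$ is a loop space and no loop space has exactly two points. Indeed, a non-constant loop can be run in the first or in the second half of the interval, and this gives two different non-constant loops.
\end{rem}

Fix a bijective isometry $k\in\cL(2)$. For an $\bS$-module $X$, let $F(X)$ be the set of points of $X$ modulo the equivalence relation generated by $x\sim gx$ for $g\in\cL(1)$. Write $\overline x$ for the class of $x$. We will use that an isometry from $V$ onto $V'$ extends to an element of $\cL(1)$: extend it to an orthogonal transformation of $V+V'$, and then by the identity.

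\begin{lem}\label{lem: orbits}
\leavevmode
\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item\label{orb1} The product $\overline x\otimes\overline y=\overline{k[x,y]}$ and the element $\overline1\in F(\bS)$ make $F$ a lax symmetric monoidal functor.
\item\label{orb2} If $v\in V$ and $w\in W$ satisfy $|v|\leq|w|$ and $\dim V<\dim W$, then $\overline v$ divides $\overline w$ in $F(\bS)$.
\item\label{orb3} The set of points at which two maps of $\bS$-modules agree is a union of equivalence classes.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{orb1}, every $f\in\cL(2)$ equals $(fk^{-1})k$, so $f[x,y]\sim k[x,y]$. By \eqref{equ: relations} and \eqref{equ: twist unit}, the natural product $\otimes$ is therefore well defined, symmetric and unital. It is associative by \eqref{equ: assoc}, because the bijections $k(k\oplus\id)$ and $k(\id\oplus k)$ differ by an element of $\cL(1)$.

For \ref{orb2}, choose $V'$ of dimension $\dim W-\dim V$ and $v'\in V'$ with $|v'|^2=|w|^2-|v|^2$. Some element of $\cL(1)$ carries $k(V\oplus V')$ onto $W$ and $k(v,v')$ to $w$. By \eqref{equ: vectors}, $\overline w$ is the product of $\overline v$ and $\overline{v'}$.

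For \ref{orb3}, it suffices to show that each $g\in\cL(1)$ is injective on each $X(V)$. Let $V\subseteq U_1\subseteq U_2\subseteq\cdots$ be finite dimensional subspaces with union $U$. Choose $h_n\in\cL(1)$ such that $h_ng$ is the identity on $U_n$. Every compact subset of $U$ lies in some $U_n$, so $h_ng$ converges to $\id$ in $\cL(1)$. By the continuity in \ref{univ} with $W=V$, the sequence $h_ngx$ converges to $x$ for each $x\in X(V)$. Limits of sequences are unique in a weak Hausdorff space, so $gx$ determines $x$.
\end{proof}

The proof of \ref{orb3} is a continuous version of a known argument for actions of the monoid of injections of a countable set; see \cite[Proposition 2.7]{SaSc} and \cite[Section 1]{LS}.

Next we say what is meant by having enough points.

\begin{defi}
A set $Z$ of points of an $\bS$-module $X$ is \emph{saturated} if, for every $x\in X(V)$:
\begin{enumerate}[label=\textbf{(S\arabic*)}]
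\item\label{S1} if $gx\in Z$ for some $g\in\cL(1)$, then $x\in Z$;
\item\label{S2} if there is a $W\supseteq V$ such that $t\cdot x\in Z$ for all $t\in W-V$, then $x\in Z$.
\end{enumerate}
A set of points is \emph{large} if the only saturated set containing it is the set of all points of $X$.
\end{defi}

\begin{lem}\label{lem: large}
Let $X$ and $Y$ be $\bS$-modules, with large sets of points $A$ and $B$ respectively.
\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item\label{large1} The set $P$ of vectors and base points is large in $\bS$.
\item\label{large2} For every map of $\bS$-modules $\varphi:X\to Y$, the set $\varphi^{-1}(B)$ is large in $X$.
\item\label{large3} The set $k[A,B]=\{k[a,b]\mid a\in A,\ b\in B\}$ is large in $X\sm Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{large1}, a point $x\in\bS(V)$ is represented by a map $S^{W-V}\to S^W$. Then $t\cdot x\in P$ for all $t\in W-V$, and \ref{S2} applies.

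For \ref{large2}, let $Z\supseteq\varphi^{-1}(B)$ be saturated. The set $\{y\mid\varphi^{-1}(y)\subseteq Z\}$ contains $B$. It is saturated, since $\varphi$ commutes with $x\mapsto gx$ and $x\mapsto t\cdot x$. So it contains all points of $Y$, and $Z$ contains all points of $X$.

For \ref{large3}, let $Z\supseteq k[A,B]$ be saturated. We proceed in three steps.

\emph{Step 1: $Z$ contains every $k[x,y]$.} For fixed $y$, the set $\{x\mid k[x,y]\in Z\}$ is saturated, because:
\[
k[gx,y]=\big(k(g\oplus\id)k^{-1}\big)\,k[x,y],\qquad k[t\cdot x,y]=k(t,0)\cdot k[x,y].
\]
For $y\in B$ it contains $A$, hence every $x$. Now fix $x$ and argue in the same way in the variable $y$.

\emph{Step 2: $Z$ contains every point $z=t\cdot f[x,y]$.} Let $p$ be the orthogonal projection of the Hilbert completion of $U$ onto the closure of $f(U\oplus0)$. The spaces $pU\supseteq f(U\oplus 0)$ and $(1-p)U\supseteq f(0\oplus U)$ have countably infinite dimension. By Gram--Schmidt, there are isometries $j_1:pU\to U$ and $j_2:(1-p)U\to U$. Define elements of $\cL(1)$ by:
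\[
g(u)=k\big(j_1pu,\ j_2(1-p)u\big),\qquad g_1=j_1f(-,0),\qquad g_2=j_2f(0,-).
\]
Then $gf=k(g_1\oplus g_2)$, so $gz=g(t)\cdot k[g_1x,g_2y]$. Say $g_1x\in X(V_1)$, $g_2y\in Y(V_2)$ and $gz\in(X\sm Y)(W)$. As $k$ is onto, there are $W_i\supseteq V_i$ with $W\subseteq k(W_1\oplus W_2)$. For every $s\in k(W_1\oplus W_2)-W$ we can write $s+g(t)=k(t_1,t_2)$ with $t_i\in W_i-V_i$. By Step 1:
\[
s\cdot gz=k[t_1\cdot g_1x,\ t_2\cdot g_2y]\in Z.
\]
Thus $gz\in Z$ by \ref{S2}, and $z\in Z$ by \ref{S1}.

\emph{Step 3: $Z$ contains every point.} Let $Z^\circ\subseteq Z$ be the set of points $z$ such that all points of the form $t\cdot z$ lie in $Z$. It is closed under $z\mapsto t\cdot z$. By Step 2 it contains every $f[x,y]$, and hence the base points. It also satisfies \ref{S2}. Indeed, let $z\in(X\sm Y)(V)$ with $t\cdot z\in Z^\circ$ for all $t\in W-V$, and let $s\in W'-V$. For each $r\in(W+W')-W'$, write $r+s=r'+t$ with $r'\in(W+W')-W$ and $t\in W-V$. Then $r\cdot(s\cdot z)=r'\cdot(t\cdot z)\in Z$. So $s\cdot z\in Z$ by \ref{S2}, which shows $z\in Z^\circ$.

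Consequently the structure homeomorphisms of $X\sm Y$ restrict to homeomorphisms of subspaces $Z^\circ(V)\cong\Omega^{W-V}Z^\circ(W)$, and $Z^\circ$ is a spectrum. By \ref{univ}, the coequalizer map $\cL(2)\ltimes(X\esm Y)\to X\sm Y$ factors through the monomorphism $Z^\circ\to X\sm Y$. In any category, a monomorphism through which a coequalizer map factors is an isomorphism. So $Z^\circ$, and with it $Z$, contains every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ekmm}]
Let $E$ be the set of points of $C$ at which $\Delta$ and $\tau\Delta$ agree. It satisfies \ref{S1} by Lemma \ref{lem: orbits}\ref{orb3}, and \ref{S2} because a loop is determined by its values. So it suffices to find a large set contained in $E$. We first note that:
\begin{equation}\label{equ: reduce}
\tau\Delta c\sim\Delta c\quad\Longrightarrow\quad c\in E.
\end{equation}
Indeed, the map $\pi=\lambda(\eps\sm\id):C\sm C\to C$ satisfies $\pi\Delta=\pi\tau\Delta=\id$. The maps $\Delta\pi$ and $\id$ agree at $\Delta c$. If $\tau\Delta c\sim\Delta c$, they also agree at $\tau\Delta c$ by Lemma \ref{lem: orbits}\ref{orb3}, and so $\tau\Delta c=\Delta\pi\tau\Delta c=\Delta c$.

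By Lemma \ref{lem: large}, the following sets are large in $C$:
\[
A_0=\eps^{-1}(P),\qquad A_1=\Delta^{-1}\big(k[A_0,A_0]\big),\qquad A_2=\Delta^{-1}\big(k[A_1,A_1]\big).
\]
Since $\eps=\lambda(\eps\sm\eps)\Delta$, equation \eqref{equ: vectors} gives $A_1\subseteq A_0$. We show that $A_2\subseteq E$.

Let $\Delta c=k[x,y]$, where $x\in C(V)$ and $y\in C(V')$ lie in $A_1$. If $\eps(x)$ or $\eps(y)$ is a base point, then so is $c$ by the counit identities, and $c\in E$. Otherwise $\eps(x)=v$ and $\eps(y)=v'$ are vectors. Suppose $|v|\leq|v'|$; in the other case, exchange the roles of the two factors. Choose $W\supseteq V'$ with $\dim W>\dim V$. For $t\in W-V'$, the point $c_t=k(0,t)\cdot c$ of $C(k(V\oplus W))$ satisfies:
\[
\Delta c_t=k[x,\,t\cdot y].
\]
The vector $\eps(t\cdot y)=t+v'\in W$ has norm at least $|v|$, so its class is divisible by that of $\eps(x)$, by Lemma \ref{lem: orbits}\ref{orb2}. Moreover $\Delta x$ has the form $k[a,b]$, because $x\in A_1$. Lemma \ref{lem: square} now gives $\tau\Delta c_t\sim\Delta c_t$, so $c_t\in E$ by \eqref{equ: reduce}. The vectors $k(0,t)$ fill out $k(V\oplus W)-k(V\oplus V')$, so $c\in E$ by \ref{S2}.
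\end{proof}

\end{document}
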